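\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}
\title{Lorentzian Ricci solitons on Lie groups beyond dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

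\begin{abstract}
Every simply connected four-dimensional Lie group is known to carry a left-invariant Lorentzian Ricci soliton. We prove that in dimension five the same holds with exactly one one-parameter family of exceptions, and that there are exceptions in all sufficiently large dimensions. No assumption is made on the soliton vector field. We also classify almost Abelian Lorentzian algebraic Ricci solitons in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

A basic question about any class of distinguished metrics is which spaces carry one. We study it for \emph{Ricci solitons}, the metrics $g$ whose Ricci tensor $\rho$ satisfies
\[
\mathcal{L}_Xg+\rho=\mu g
\]
for some vector field $X$ and some constant $\mu$. They generate the self-similar solutions of the Ricci flow and include the Einstein metrics. Throughout, Lie groups are connected and simply connected and metrics are left-invariant, but $X$ is arbitrary.

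The main source of examples is due to Lauret \cite{L1,L2}. A metric is an \emph{algebraic Ricci soliton} if $\Ric-\mu\Id$ is a derivation of the Lie algebra, where $\Ric$ is the Ricci operator. In the Riemannian setting these examples essentially account for all solitons on solvable groups \cite{J}. In the Lorentzian setting there are many others.

Lorentzian algebraic Ricci solitons were studied in dimension three by Batat and Onda \cite{BO}, and classified in dimension four by Garc\'ia-R\'io, Rodr\'iguez-Gigirey and V\'azquez-Lorenzo \cite{GRV}. The latter authors also showed that every four-dimensional Lie group carries a Lorentzian Ricci soliton. In higher dimensions there are results for nilpotent groups \cite{CR,KT,W}, and Sato and Tsuyuki \cite{ST} determined the Ricci-flat Lorentzian metrics on almost Abelian groups.

The purpose of this paper is to find out what survives of \cite{GRV} above dimension four. Its classification of almost Abelian algebraic Ricci solitons extends to all dimensions. Its existence theorem does not:
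\begin{quote}
\emph{In dimension five, and in every sufficiently large dimension, there are solvable Lie groups on which no left-invariant Lorentz metric is a Ricci soliton.}
\end{quote}
In dimension five we find all such groups. Since non-algebraic solitons abound, non-existence cannot be deduced from a classification of the algebraic ones, and much of the work consists in controlling $X$.

The results are stated in Section~\ref{s:results}, and Section~\ref{s:prelim} collects the tools. Almost Abelian algebraic solitons are classified in Section~\ref{s:aa}. Dimension five is treated in Sections~\ref{s:Gp} and~\ref{s:five}, and large dimensions in Section~\ref{s:large}. The last section says what remains open.

\section{Summary of results}\label{s:results}

We write $K^*$ for the adjoint of an endomorphism, $K^s=\frac12(K+K^*)$ and $|v|^2=\ip vv$. An \emph{almost Abelian} Lie algebra is a semi-direct extension $\fg=V\rtimes_A\R e$, with $V$ Abelian and $A=\ad_e|_V$.

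\subsection{Five-dimensional Lie groups}
For $p\in\R$, let $G_p$ be the almost Abelian group given by
\[
V=\C^2,\qquad A=\begin{pmatrix}p+i&1\\0&p+i\end{pmatrix}.
\]
Note that $G_{-p}\cong G_p$.

\begin{theorem}\label{t:five}
A five-dimensional Lie group admits a left-invariant Lorentz metric which is a Ricci soliton if and only if it is not isomorphic to $G_p$ for any $p>0$.
\end{theorem}

\subsection{Lie groups of large dimension}

\begin{theorem}\label{t:large}
There is an $n_0$ such that, for every $n\ge n_0$, some completely solvable group $\R^{n-4}\rtimes\R^4$ admits no left-invariant Lorentz metric which is a Ricci soliton.
\end{theorem}

\subsection{Almost Abelian algebraic Ricci solitons}
Put $\theta=\tr A$. When $V$ is non-degenerate we take $e$ to be a unit normal to $V$, and we call $A$ \emph{normal} if $[A,A^*]=0$.

\begin{theorem}\label{t:aa}
A Lorentzian almost Abelian Lie group of dimension $n\geq3$ is an algebraic Ricci soliton if and only if one of the following holds.
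\begin{itemize}
\item[(N)] $V$ is an orthogonal sum of subspaces with orthonormal bases $v_1,\dots,v_\ell$, of varying lengths $\ell$, such that $Av_j=c\sqrt{j(\ell-j)}\,v_{j+1}$ for a common $c>0$. Either all summands are definite, or exactly one has $\ell\ge2$ and its signs are $(+,-)$, $(-,+)$ or $(+,-,+)$.
\item[(R)] $V$ is Riemannian and $A$ is normal.
\item[(L)] $V$ is Lorentzian and is an orthogonal sum $V_0\oplus V_1$ of $A$-invariant subspaces, where $V_1$ is Riemannian, $A|_{V_1}$ is normal, and $A|_{V_0}$ is one of the following.
\begin{itemize}
\item[(i)] $Ae_1=\lambda e_1$, with $e_1$ timelike.
\item[(ii)] $Ae_1=\lambda e_1+\nu e_2$, $Ae_2=-\nu e_1+\lambda e_2$, with $\{e_1,e_2\}$ orthonormal, $e_2$ timelike and $\nu\neq0$.
\item[(iii)] $A\xi=(\lambda+\nu)\xi$, $A\xi'=(\lambda-\nu)\xi'+z\xi$, with $z\nu(2\nu-\theta)=0$.
\item[(iv)] $A\xi=(\lambda+\theta)\xi$, $Aw=\lambda w+\xi$, $A\xi'=(\lambda-\theta)\xi'+w$, with $W_0=\R w$, $|w|^2=1$ and $\theta\neq0$.
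\item[(v)] $A\xi=\lambda\xi$, $Aw=\lambda w+\ip xw\xi$ for $w\in W_0$, $A\xi'=\lambda\xi'+y+z\xi$, with $W_0=\spn\{x,y\}$ and $\theta(|x|^2-|y|^2)=0$.
\end{itemize}
In {\rm(iii)--(v)}, $\xi$ and $\xi'$ are null, $\ip\xi{\xi'}=1$, and $W_0$ is their orthogonal complement in $V_0$, which is zero in {\rm(iii)}.
\item[(D)] $V$ is degenerate, and either $A$ preserves its radical, or $\fg$ is an orthogonal product $\fh_3\times\R^{n-3}$ in which the Heisenberg algebra $\fh_3$ is Lorentzian with spacelike center.
\end{itemize}
\end{theorem}

The strict solitons with $n=4$ are those of \cite[Theorem 2.2]{GRV}. Inspecting the list gives a criterion for existence.

\begin{corollary}\label{c:aa}
An almost Abelian Lie group admits a Lorentzian algebraic Ricci soliton if and only if $A$ has a real eigenvalue or is semisimple.
\end{corollary}

\section{Lorentzian Lie groups and soliton vector fields}\label{s:prelim}

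Let $\{E_i\}$ and $\{E^i\}$ be dual bases of $\fg$, and define $H$ by $\ip Hx=\tr\ad_x$. By \cite[7.38]{B}, which holds in any signature, $\Ric=\Ric^\circ-(\ad_H)^s$, where $\Ric^\circ$ is the operator of the form
\begin{equation}\label{e:ric}
\begin{split}
\rho^\circ(x,y)={}&-\tfrac12\tr(\ad_x\ad_y)-\tfrac12\sum\ip{[x,E_i]}{[y,E^i]}\\
&+\tfrac14\sum\ip{[E_i,E_j]}x\ip{[E^i,E^j]}y .
\end{split}
\end{equation}
The metric is a Ricci soliton whenever
\begin{equation}\label{e:semi}
\Ric^\circ=\mu\Id+D^s\quad\text{for some derivation }D,
\end{equation}
with $X$ generating a group of automorphisms; such solitons are called semi-algebraic \cite{J}. The product of a Ricci soliton and a flat $\R^k$ is again one.

Let now $X$ be any soliton vector field, and put $h=\mu g-\rho$. We regard $X$ as a map $G\to\fg$, and elements $y\in\fg$ as left-invariant fields. The Lie bracket of the vector fields $y$ and $X$ is
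\[
\beta y=y(X)+[y,X],
\]
where from now on brackets are taken pointwise in $\fg$. This defines a map $\beta\colon G\to\operatorname{End}\fg$. We put $T_y=y(\beta)$.

\begin{lemma}\label{l:beta}
One has $\ip{\beta y}z+\ip y{\beta z}=h(y,z)$, each $T_y$ is skew, and
\begin{equation}\label{e:J}
T_yz-T_zy=\beta[y,z]-[\beta y,z]-[y,\beta z].
\end{equation}
Given an Abelian subalgebra $\fa$, one may add a Killing field to $X$ so that $X(\exp(a)x)$ is polynomial in $a\in\fa$ for every $x\in G$. The same then holds for the left-invariant derivatives of $X$.
\end{lemma}

\begin{proof}
The first identity is $\mathcal L_Xg=h$. Its right-hand side is constant, so $T_y$ is skew. Equation \eqref{e:J} is the Jacobi identity for the fields $y,z,X$.

Since $h$ is left-invariant, Lie derivatives along right-invariant fields map the finite-dimensional space $\R X+\{\text{Killing fields}\}$ into the Killing fields. Decompose this space into generalized weight spaces for $\fa$. The components of $X$ of non-zero weight are Killing, and we discard them.
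\end{proof}

\section{Semi-direct extensions of the Abelian Lie group}\label{s:aa}

In this section we prove Theorem~\ref{t:aa}. The formulas for the Ricci tensor follow from \eqref{e:ric}; they also appear in \cite{ST}.

\subsection{Extensions with non-degenerate $V$}
Put $\varepsilon=|e|^2$, $S=A^s$ and $C=[A,A^*]$. Then
\begin{equation}\label{e:nd}
\Ric e=-\varepsilon\tr(S^2)\,e,\qquad \Ric|_V=\varepsilon(\tfrac12C-\theta S).
\end{equation}
Write $\mu=-\varepsilon(\tr S^2+d)$. Then $\Ric-\mu\Id$ is a derivation if and only if $[\Ric|_V,A]=\varepsilon dA$. As $[S,A]=-\frac12C$, this means
\begin{equation}\label{e:alg}
[C,A]+\theta C=2dA.
\end{equation}

\subsubsection*{Case 1: $d\neq0$ and $A\ne0$}
Here $A$ is nilpotent, so $\theta=0$ and $A,A^*,C$ span a copy of $\mathfrak{sl}(2,\R)$. Its Casimir operator is self-adjoint, so the isotypic components of $V$ are mutually orthogonal. In each of them $\ker A^*$ is an eigenspace of $C$, hence non-degenerate. An orthonormal basis of this kernel generates orthogonal chains $v,Av,\dots,A^{\ell-1}v$ with
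\[
|A^jv|^2=d\,j(\ell-j)\,|A^{j-1}v|^2 .
\]
Signs along a chain are constant if $d>0$ and alternate if $d<0$. Since $V$ has index at most one, we obtain (N) with $c^2=|d|$. Conversely, (N) implies \eqref{e:alg}.

\subsubsection*{Case 2: $d=0$}
Now $[A,C]=\theta C$, so $C$ is nilpotent; for $\theta=0$ this is Jacobson's lemma. If $V$ is Riemannian then $C=0$, which is (R). Assume that $V$ is Lorentzian.

If $C\neq0$, the image of its last non-zero power is a null line invariant under $A$ and $A^*$. If $C=0$, the minimal subspaces invariant under $A$ and $A^*$ have dimension at most two. Splitting off the Riemannian ones, we reach a timelike line, a null line or an irreducible Lorentzian plane. On such a plane $A-A^*$ vanishes, since otherwise its eigenlines would be invariant. The first and last possibilities give (L.i) and (L.ii).

It remains to consider a null line $\R\xi$ invariant under $A$ and $A^*$. Write $V=\R\xi\oplus W\oplus\R\xi'$, with $\xi'$ null, $\ip\xi{\xi'}=1$ and $W\perp\xi,\xi'$. Then
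\[
A\xi=a\xi,\qquad Aw=Bw+\ip xw\xi,\qquad A\xi'=a'\xi'+y+z\xi ,
\]
and $A^*$ is obtained by interchanging $a\leftrightarrow a'$, $B\leftrightarrow B^*$, $x\leftrightarrow y$. Nilpotency of $C$ forces $B$ to be normal. Then $C\xi=0$, $Cw=\ip uw\xi$ and $C\xi'=u+\kappa\xi$, where
\[
u=(B-a')x-(B^*-a)y,\qquad \kappa=|x|^2-|y|^2+2z(a-a').
\]
Equation \eqref{e:alg} becomes
\begin{equation}\label{e:null}
Bu=(a'+\theta)u,\quad B^*u=(a-\theta)u,\quad \ip{x-y}u+(a-a'-\theta)\kappa=0.
\end{equation}
If $u\neq0$, normality of $B$ gives $a-a'=2\theta$.

Suppose $a\neq a'$. Taking for $\xi'$ the other null eigenvector of $A-A^*$, we get $x=y$ and $u=(B-B^*+a-a')x$, where the operator in parentheses is invertible. If $u=0$, then $x=0$ and \eqref{e:null} gives (L.iii). If $u\ne0$, then $x=u/2\theta$ and $z=0$, and rescaling $\xi,\xi'$ gives (L.iv).

Suppose $a=a'=\lambda$. If $u\neq0$, then $\theta=0$ and $u$ is killed by $B-\lambda$ and $B^*-\lambda$. By the definition of $u$ this implies $|u|^2=0$. Hence $u=0$. A null rotation about $\xi$ changes $x$ by an arbitrary element of the image of $B^*-\lambda$, so we may assume $x\in\ker(B-\lambda)$. Then $y\in\ker(B-\lambda)$ as well, and \eqref{e:null} gives (L.v).

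Conversely, (R), (L.i) and (L.ii) have $C=0$, and (L.iii)--(L.v) satisfy \eqref{e:null}.

\subsection{Extensions with degenerate $V$}
Let $\alpha$ be the one-form with $\ker\alpha=V$ and $\alpha(e)=1$. Its dual vector $\xi$ spans the radical of $V$. Put $b=A\xi$ and $Ae=0$. Writing $\odot$ for the symmetric product, we have
\begin{equation}\label{e:deg}
\rho=-\tfrac12 b^\flat\otimes b^\flat+\alpha\odot(A^*b+\theta b)^\flat+\kappa\,\alpha\otimes\alpha
\end{equation}
for some constant $\kappa$. If $b\in\R\xi$, then $\Ric$ is a multiple of $\alpha\otimes\xi$, which is a derivation.

Otherwise the scalar curvature $\tau=\frac12|b|^2$ is positive. The operator $\Ric$ preserves $\R\xi$ and $V$. It acts as $\tau$ on $\R\xi$ and on $\fg/V$, and as $-\frac12\ip b\cdot b$ on $V/\R\xi$. The derivation condition is $[\Ric|_V,A]=(\tau-\mu)A$. Applied to $\xi$, it gives $\Ric b=-\tau b$ and $\tau-\mu=-2\tau$. Thus $A$ lowers eigenvalues of $\Ric$ by $2\tau$, so it kills $b$ and $\ker\Ric$. Therefore $\ker\Ric$ is a central Riemannian subspace whose orthogonal complement is a Heisenberg algebra with center $\R b$. Such products are algebraic Ricci solitons, by (N) applied to another Abelian ideal. This completes the proof of Theorem~\ref{t:aa}.\qed

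\section{The groups $G_p$}\label{s:Gp}

In this section we show that $G_p$ carries no Lorentzian Ricci soliton when $p\neq0$. Write $A=p+J+N$, where $J$ is multiplication by $i$ and $N^2=0$. The only $A$-invariant plane is $U=\ker N=\operatorname{im}N$, and the centralizer of $A$ is $\C[N]$.

\subsection{A matrix equation}

\begin{lemma}\label{l:matrix}
For no Riemannian or Lorentzian inner product on $V$ is there a $D$ commuting with $A$ such that $[A,A^*]=D+D^*$.
\end{lemma}

\begin{proof}
Such a $D$ gives $\tr[A,A^*]^2=2\tr([A,A^*]D)=0$. In the Riemannian case $A$ would be normal, hence semisimple, which it is not.

Let $V$ be Lorentzian. Subtracting $p$ from $A$, we may assume that $R=A^2+1$ has kernel and image $U$. Since $\tr D=0$, we have $D=yA+E$ with $E=(\lambda_1+\lambda_2A)R$. On $U$ one has $A^2=-1$ and $E=0$; on $U^\perp$ one has $(A^*)^2=-1$ and $E^*=0$. The equation reads
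\begin{equation}\label{e:form}
\ip{A^*x}{A^*z}-\ip{Ax}{Az}=\ip{Dx}z+\ip x{Dz}.
\end{equation}

\emph{Case 1: $U$ is degenerate.} Let $v$ span $U\cap U^\perp$, and put $b=Av\in U$ and $c=A^*v\in U^\perp$. Normalize $|b|^2=1$. Evaluating \eqref{e:form} on $(v,v)$ gives $|c|^2=1$. On $(v,b)$ and $(v,c)$ it gives $\ip{Ac}b=y$ and $-\ip{Ac}b=y$. So $y=\ip{Ac}b=0$.

Let $v'$ be the null vector orthogonal to $b$ and $c$ with $\ip v{v'}=1$. Then $Ac$ and $A^*b$ lie in $v'+\R v$, and \eqref{e:form} on $(c,c)$ and $(b,b)$ gives $Ac=A^*b=v'$. It follows that $Av'=-c+rv$ and $A^*v'=-b+rv$ for some $r$. Hence $Rc=rv$ and $Rv'=rb$, so $r\neq0$. But \eqref{e:form} on $(b,v')$ and $(c,v')$ gives $r=\lambda_1r$ and $-r=\lambda_1r$, a contradiction.

\emph{Case 2: $U$ is non-degenerate.} Replacing $(A,D)$ by $(A^*,-D^*)$ interchanges $U$ and $U^\perp$, so we may assume that $U$ is Riemannian. With respect to $U\oplus U^\perp$, write $A=\left(\begin{smallmatrix}J_1&B\\0&J_2\end{smallmatrix}\right)$. Then $J_1^2=J_2^2=-1$, and $J_1B+BJ_2\ne0$ because $R\neq0$. Viewing $E$ as a map $U^\perp\to U$, we have $J_1E=EJ_2$ and
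\begin{align}
BB^*&=y(J_1+J_1^*)-[J_1,J_1^*],\label{e:1}\\
B^*B&=[J_2,J_2^*]-y(J_2+J_2^*),\label{e:2}\\
E&=BJ_2^*-J_1^*B-yB.\label{e:3}
\end{align}
Let $\bi=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $\bj=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\bk=\bi\bj$. By \eqref{e:1} there is an orthonormal basis of $U$ in which $BB^*=r\bi$ with $r\geq0$. Write $J_1=a\bi+s\bj+w\bk$, so that $w^2=1+a^2+s^2$. Then \eqref{e:1} says
\begin{equation}\label{e:1'}
r=2ya-4sw,\qquad ys+2aw=0.
\end{equation}

Suppose $r=0$. Then $a=s=0$, so $J_1^*=-J_1$. The image of $B^*$ is null, so $B=\ip\zeta\cdot u$ with $\zeta$ null and $u\neq0$. Insert \eqref{e:3} in $J_1E=EJ_2$ and take the component along $J_1u$. This gives $J_2^*\zeta=J_2\zeta-y\zeta$. Evaluating \eqref{e:2} on $(\zeta,\zeta)$ now gives $y\ip{J_2\zeta}\zeta=0$. As $\zeta$ is not an eigenvector of $J_2$, we get $y=0$. The skew map $J_2-J_2^*$ of the plane $U^\perp$ then kills $\zeta$, so it is zero. By \eqref{e:2}, $B^*B=0$, which is false.

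Suppose $r>0$. There is an orthonormal basis of $U^\perp$, with second vector timelike, in which $B=\sqrt r\,\Id$ and $B^*B=r\bi$. Write $J_2=a'\bi+s'\bj+w'\bk$, so that $w'^2=1+a'^2+s'^2$ and $J_2^*=a'\bi-s'\bj+w'\bk$. Then \eqref{e:2} says
\begin{equation}\label{e:2'}
r=-2ya'-4s'w',\qquad yw'+2a's'=0.
\end{equation}
The trace-free part of $J_1E=EJ_2$ is $\frac12[J_1+J_2,J_2^*-J_1^*]=y(J_1-J_2)$, that is,
\begin{equation}\label{e:3'}
\begin{gathered}
y(a-a')=-2(s+s')(w+w'),\\
y(s-s')=2a(w+w'),\qquad y(w-w')=-2a'(s+s').
\end{gathered}
\end{equation}
If $y=0$, then $a=a'=0$ and $sw=s'w'\neq0$, so $(s',w')=\pm(s,w)$. The first equation in \eqref{e:3'} excludes the plus sign. Thus $J_2=-J_1$ and $J_1B+BJ_2=0$, a contradiction.

If $y\ne0$, put $a=ky$ and $a'=k'y$. Then $s=-2kw$, $w'=-2k's'$ and
\[
r=2k(y^2+4w^2)=2k'(4s'^2-y^2).
\]
The last two equations in \eqref{e:3'} become $4kw=(4kk'-1)s'$ and $4k's'=(4kk'-1)w$, whence $kw^2=k's'^2$. The two expressions for $r$ then give $k'=-k\neq0$. So $w^2=-s'^2$, which is impossible.
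\end{proof}

Assume now that $G_p$, $p\ne0$, carries a Lorentzian Ricci soliton. Choose $X$ as in Lemma~\ref{l:beta}, with $\fa=\R e$. Use coordinates $\exp(x)\exp(te)$, $x\in V$, so that $e=\partial_t$. Let $f$ be the $e$-component of $X$.

We first record what happens if $f$ depends only on $t$. Then $\beta V\subset V$, and \eqref{e:J} gives, for $v,w\in V$,
\begin{equation}\label{e:Je}
T_vw=T_wv,\qquad T_ev=[\beta,A]v-f'Av+T_ve .
\end{equation}
The tensor $\ip{T_vw}u$ on $V$ is symmetric in $v,w$ and skew in $w,u$, so it vanishes. Thus $T_vw$ lies in the radical of $V$. Note also that a skew endomorphism of $\fg$ which vanishes on $V$ is zero.

\subsection{Metrics with non-degenerate $V$}
Here $e(f)=\varepsilon\ip{\beta e}e$ is a constant $c$, so $f=ct+\varphi(x)$. By the choice of $X$, the function $\varphi(e^{sA}x)$ is polynomial in $s$. It tends to $\varphi(0)$ as $ps\to-\infty$, so $\varphi$ is constant.

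Therefore $T_v=0$ for all $v\in V$. The restriction of $\beta$ to $V$ is a polynomial in $t$ satisfying $\beta'=[\beta,A]-cA$, and its derivatives are skew. Since $[\cdot,A]$ is invertible on the maps that anticommute with $J$, the polynomial $\beta$ commutes with $J$.

In index at most one, a skew map of square zero vanishes, because its image is null and its rank is even. Applied to $\beta''=-2N\beta N$, this shows that $\beta$ preserves $U$. Hence $\beta'=\nu N-cA$ with $\nu\in\C$. Taking traces gives $c=0$, and then $\beta'=0$. So $\beta$ commutes with $A$. By \eqref{e:nd}, the map $D=\varepsilon(\mu-2\beta)+\theta A$ satisfies $[A,A^*]=D+D^*$. This contradicts Lemma~\ref{l:matrix}.

\subsection{Metrics with degenerate $V$}
As $A$ has no real eigenvalue, $b=A\xi$ is spacelike. Rescale the metric so that $|b|^2=1$ and $\tau=\frac12$.

By \eqref{e:deg} we have $h(\xi,V)=0$. So for small $s$ the vector $\xi$ spans the radical of $V$ for the left-invariant metric $g+sh$, and $\Ric_s\xi=\tau_s\xi$. Since $\mathcal L_Xg=h$, the derivatives of $\Ric_s$ and $\tau_s$ at $s=0$ are $\mathcal L_X\Ric$ and $X(\tau)=0$. Hence $(\mathcal L_X\Ric)\xi=0$, and the Lie derivative of $\Ric\xi=\tau\xi$ gives $(\Ric-\tau)\beta\xi=0$. Moreover $\ip{\beta\xi}\xi=0$, so $\beta\xi\in V$. As $\tau$ is not an eigenvalue of $\Ric$ on $V/\R\xi$, we obtain $\beta\xi=\gamma\xi$ for a function $\gamma$.

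It follows that $\ip{\beta v}\xi=0$ for $v\in V$, so $f$ depends only on $t$. Evaluating $h$ on $(e,\xi)$ gives $\gamma+f'=\mu-\frac12$.

If $v\in V$ and $\beta v$ depends only on $t$, then $T_v=0$ by \eqref{e:Je}, and
\begin{equation}\label{e:rec}
\beta Av=(\beta v)'+A\beta v+f'Av
\end{equation}
again depends only on $t$. Taking $v=\xi$ gives $\beta b=(\mu-\frac12)b+\gamma'\xi$. Since $h=\mu g+\frac12b^\flat\otimes b^\flat$ on $V$, evaluating on $(b,b)$ gives $\mu=\frac32$. Taking $v=b$, we now have
\begin{equation}\label{e:b}
\gamma+f'=1,\qquad \beta b=b+\gamma'\xi,\qquad \beta Ab=(1+f')Ab+\gamma'b+\gamma''\xi .
\end{equation}
Also $\ip{\beta v}b=\ip vb$ for all $v\in V$, and $\ip{\beta u}u=\frac34|u|^2$ if $u\in V$ is orthogonal to $b$.

Suppose that $u=Ab-\ip{Ab}bb$ is not in $\R\xi$. Pairing the last equation in \eqref{e:b} with $u$ gives $f'=-\frac14$. Then \eqref{e:rec} yields $\beta A^j\xi=\frac{5-j}4A^j\xi$ for all $j\geq0$. This is impossible, because $A$ is invertible.

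Therefore $\spn\{\xi,b\}=U$ and $\ip{Ab}b=2p$. Pairing the same equation with $b$ gives $f''=2pf'$. Since $f$ is a polynomial, $f'=0$, and so $\beta=\Id$ on $U$. Thus every $T_y$ kills $b$ and has image orthogonal to $b$. By \eqref{e:Je},
\[
\ip{A\beta v}b=\ip{\beta Av}b=\ip{Av}b\qquad(v\in V).
\]
Differentiating along $w\in V$ gives $\ip{AT_wv}b=0$. As $T_wv\in\R\xi$, this means $T_w=0$.

So $\beta|_V$ is a polynomial solution of $\beta'=[\beta,A]$, and it commutes with $J$. It acts on $V/U$ as a complex number $\lambda$, and its trace on $V/\R\xi$ shows that $\operatorname{Re}\lambda=\frac34$. Then $\beta'=(1-\lambda)N$ has image $U$. This is a contradiction, since $b\in U$ and the image of $\beta'=T_e$ is orthogonal to $b$.\qed

\section{The remaining five-dimensional Lie groups}\label{s:five}

We complete the proof of Theorem~\ref{t:five} by constructing a soliton on every other group. The case division follows the classification of five-dimensional Lie algebras \cite{M}. Discarding skew derivations is a device from \cite{GW}, and the second construction below is a variant of the double extensions used in \cite{BT}.

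\subsection{Two constructions}
Let $\fg=V\rtimes\fh$ be an orthogonal semi-direct product with $V$ Abelian, and put $A_x=\ad_x|_V$. Let $\{x_i\}$ be an orthonormal basis of $\fh$, with signs $\varepsilon_i$. By \eqref{e:ric}, $\rho^\circ(V,\fh)=0$ and
\begin{equation}\label{e:sd}
\Ric^\circ|_V=\tfrac12\sum\varepsilon_i[A_{x_i},A_{x_i}^*],\qquad
\rho^\circ(x,y)=\rho^\circ_\fh(x,y)-\tr(A_x^sA_y^s)\quad(x,y\in\fh).
\end{equation}

\begin{lemma}\label{l:normal}
Let $\fh$ be Abelian and $V$ Lorentzian. Suppose that each $A_x$ is normal, and that $Q(x)=\tr(A_x^s)^2$ is positive unless $A_x$ is skew. Then $V\rtimes\fh$ carries a Lorentzian Ricci soliton.
\end{lemma}

\begin{proof}
If $Q$ is definite, use it as the metric on $\fh$. Then \eqref{e:semi} holds with $\mu=-1$ and $D$ the projection onto $V$. In general, choose a complement to $\ker Q$ and extend $Q$ by a Euclidean metric on $\ker Q$. The metric $|dx|^2+|e^{-A_x}dv|^2$ does not involve the action of $\ker Q$, so it is the product of a soliton and a flat factor.
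\end{proof}

Next let $\fg=\fn\rtimes\R e$, and let $\xi$ be central in $\fn$ and span an ideal of $\fg$. Choose a Euclidean complement $W$ to $\R\xi$ in $\fn$, with orthonormal basis $\{w_i\}$. Declare $\xi$ and $e$ to be null and orthogonal to $W$, with $\ip\xi e=1$. Give $W$ the bracket of $\fn/\R\xi$, and let $B$ be the derivation of $W$ induced by $e$. With $\alpha=\xi^\flat$, formula \eqref{e:ric} gives
\begin{equation}\label{e:wave}
\begin{gathered}
\rho^\circ=\rho_W^\circ+2\,\alpha\odot\nu+\kappa\,\alpha\otimes\alpha,\\
\nu(w)=-\tr(B^s\ad_w)+\tfrac14\sum\ip{[w_i,w_j]}e\ip{[w_i,w_j]}w ,
\end{gathered}
\end{equation}
where $\nu\in W^*$ and $\kappa\in\R$. The map $\alpha\otimes\xi$ is a self-adjoint derivation of $\fg$, so the last term may be ignored in \eqref{e:semi}. In particular, the metric is a soliton if $\rho_W^\circ=0$ and $\nu=0$.

\subsection{Extensions of four-dimensional nilpotent groups}
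Let $\fg=\fn\rtimes_A\R e$ with $\fn$ nilpotent. There are three possibilities for $\fn$.

\subsubsection*{Case 1: $\fn=\R^4$}
Corollary~\ref{c:aa} covers every group except the $G_p$. On $G_0$ take $V$ Hermitian and $e$ timelike. Since $J$ is skew, the metric is $-dt^2+|e^{-tN}dx|^2$. This is a soliton by case (N) of Theorem~\ref{t:aa}.

\subsubsection*{Case 2: $\fn=\fh_3\times\R$}
Let $\xi$ span $[\fn,\fn]$. Then $W$ is Abelian, and \eqref{e:wave} applies.

\subsubsection*{Case 3: $\fn$ is given by $[x,y_1]=y_2$, $[x,y_2]=y_3$}
Let $V=\spn\{y_1,y_2,y_3\}$ and $N=\ad_x|_V$. Modulo inner derivations,
\[
Ax=qx+c_1y_1,\qquad A|_V=\diag(r,r+q,r+2q)+c_2N^2 .
\]
If $q\ne0$, adding a multiple of $y_3$ to $y_1$ makes $c_2=0$.

Suppose $c_2=0$. Take $\xi=y_3$, and let $\{x,y_1,y_2\}$ be an orthonormal basis of $W$. Then $\nu=0$ and $\Ric_W^\circ=-\frac32\Id+\diag(1,1,2)$. The map $D=\diag(1,1,2,3,0)$, in the basis $\{x,y_1,y_2,y_3,e\}$, is a derivation. Its self-adjoint part is $\frac32\Id$ on $\spn\{\xi,e\}$. So \eqref{e:semi} holds with $\mu=-\frac32$.

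Suppose $c_2\neq0$ and $q=0$. If $r=0$, then $\spn\{e,y_1,y_2,y_3\}$ is an ideal as in Case~2. If $r\neq0$, we can arrange $c_1=0$, and then $\fg=V\rtimes\R^2$. For the metric on $V$ with $|y_2|^2=-\ip{y_1}{y_3}=1$ and all other products zero, $N$ is skew and $A|_V$ is self-adjoint. Lemma~\ref{l:normal} applies.

\subsection{Solvable groups with three-dimensional nilradical}
The nilradical of a five-dimensional solvable Lie algebra has dimension at least three, so this is the last solvable case. Let $a_1,a_2$ span a complement to the nilradical. No non-trivial combination of them acts nilpotently.

\subsubsection*{Case 1: the nilradical is $V=\R^3$ and the extension splits}
There are at least two distinct weights, so $a_1,a_2$ act through one of the algebras $\R^3$, $\R\times\R[t]/(t^2)$ or $\R\times\C$. For the first two there is a Lorentz metric on $V$ making all elements self-adjoint. For the third, take $\R$ timelike and $\C$ Hermitian. In each case Lemma~\ref{l:normal} applies.

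\subsubsection*{Case 2: the nilradical is $\R^3$ and the extension does not split}
Zero must be a weight. Hence $\fg=V\rtimes\fh_3$, where $V=\R^2$ is Euclidean and $[a_1,a_2]=z$. We may assume that $(a_1,a_2)$ act as $(\diag(1,0),\diag(0,1))$ or as $(\Id,\bk)$.

In the first case let $\{a_1,a_2,z\}$ be orthonormal, with $z$ timelike. By \eqref{e:sd}, $\Ric^\circ$ is $-\frac12\Id$ on $\fh_3$ and zero on $V$, so \eqref{e:semi} holds. In the second case use \eqref{e:wave} with $e=a_1$, $\xi=z$ and $W=V\rtimes\R a_2$. Then $W$ is the flat algebra $\mathfrak e(2)$, $B=\diag(1,1,0)$ and $\nu=0$.

\subsubsection*{Case 3: the nilradical is $\fh_3$, with $[x,y]=z$}
We may assume that $\fa=\spn\{a_1,a_2\}$ is Abelian and acts on $\spn\{x,y\}$ in one of the two ways of Case~2. For $(\Id,\bk)$, use \eqref{e:wave} exactly as before.

For the diagonal action, let $\chi_1,\chi_2$ be the weights of $x,y$. Apply \eqref{e:sd} with $V=\spn\{y,z\}$ and $\fh=\R x\rtimes\fa$. Take $y,z$ null with $\ip yz=1$, take $x$ a unit vector orthogonal to $\fa$, and give $\fa$ the metric $\chi_1^2+\frac12(\chi_1+2\chi_2)^2$. Then $\Ric^\circ$ is $-\Id$ on $\fa$ and zero on $\fh_3$. So \eqref{e:semi} holds with $\mu=-1$ and $D=\diag(1,\frac12,\frac32)$ on $\fh_3$, $D=0$ on $\fa$.

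\subsection{Non-solvable groups}
Products of $SU(2)$ or $\widetilde{SL}(2,\R)$ with a two-dimensional group carry the solitons $\mathbb S^3\times\R^{1,1}$, $\mathbb S^3\times dS_2$, $AdS_3\times\R^2$ and $AdS_3\times\mathbb H^2$. Here $dS_2$ stands for the metric $-dt^2+e^{2t}dx^2$, and curved factors are scaled to have equal Einstein constants.

The only other algebra is $\R^2\rtimes\mathfrak{sl}(2,\R)$. Take $\R^2$ Euclidean and $\bi,\bj,\bk$ orthogonal, with $|\bi|^2=|\bj|^2=1$ and $|\bk|^2=-\frac32$. The Ricci operator of $\mathfrak{sl}(2,\R)$ is $\diag(-1,-1,-3)$. By \eqref{e:sd}, $\Ric^\circ$ is $-3\Id$ on $\mathfrak{sl}(2,\R)$ and zero on $\R^2$, so \eqref{e:semi} holds. Theorem~\ref{t:five} is proved.\qed

\section{Solvable Lie groups of large dimension}\label{s:large}

A Lorentz metric differs from a Riemannian one by a form of rank one. To prove Theorem~\ref{t:large} we look for a Riemannian obstruction that survives perturbations of bounded rank.

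\subsection{The Lie algebras}
Let $\fa=\R^4$, and let $\chi_1,\dots,\chi_5$ be the four coordinates and their sum. Any four of them form a basis of $\fa^*$. Put
\[
V=U\oplus W\oplus U',\quad W=W_1\oplus\dots\oplus W_5,\quad \dim U=\dim U'=m\le\dim W_k .
\]
Given a linear map $M\colon\fa\to\operatorname{Hom}(U',U)$, let $N_a$ be $M(a)$ on $U'$ and zero on $U\oplus W$. Let $A_a$ be $N_a$ on $U\oplus U'$ and $\chi_k(a)\Id$ on $W_k$. This defines a completely solvable algebra $\fg=V\rtimes\fa$, whose dimension can be any $n\geq7m+4$.

We choose $M$ by the next lemma, which is in the spirit of dimension expanders \cite{LZ,Re}.

\begin{lemma}\label{l:generic}
Fix $r$, and let $r'=12r+30$ and $m>2r'$. A generic $M$ has the following properties.
\begin{itemize}
\item[(a)] $\rank M(a)\ge m-1$ for all $a\ne0$.
\item[(b)] If $\rank(D_1M(a)-M(a)D_2)\le r$ for three independent vectors $a$, then $\rank(D_1-d\Id)<r'$ for some $d\in\R$.
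\end{itemize}
\end{lemma}

\begin{proof}
We count dimensions over $\C$. Matrices of corank at least two have codimension four, while $a$ ranges over a projective space of dimension three. This gives (a).

For (b), let $z_i$ be the dimension of the centralizer of $D_i$. Matrices with a given $z_i$ form a set of dimension at most $m^2-z_i+m$. We have $z_i=\sum_{\lambda,j}p_{i\lambda j}^2$, where $p_{i\lambda j}$ counts the Jordan blocks of $D_i$ with eigenvalue $\lambda$ and size at least $j$. The kernel of $Y\mapsto D_1Y-YD_2$ has dimension $\sum p_{1\lambda j}p_{2\lambda j}\le\frac12(z_1+z_2)$. Matrices of rank at most $r$ form a set of dimension at most $2rm$.

If $\rank(D_1-d\Id)\geq r'$ for all $d\in\C$, then $z_1\le m(m-r')$, and of course $z_2\le m^2$. The maps $M$ admitting such a pair $(D_1,D_2)$ and three vectors as in (b) therefore form a set of dimension at most
\[
12+(2m^2+2m-z_1-z_2)+3\big(\tfrac12(z_1+z_2)+2rm\big)+m^2\le4m^2-13m+12 .
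\]
This is less than $4m^2$. Finally, an eigenvalue of a real matrix with multiplicity greater than $m/2$ is real.
\end{proof}

Write $K\approx K'$ if the rank of $K-K'$ is bounded by an absolute constant, independent of $m$, $n$, $M$, the metric and $X$. We take $m$ larger than the finitely many constants that occur. Property (b) is used only at the end, with an absolute constant $r$ obtained from (a) alone.

Fix a Lorentz metric on $\fg$, and a Euclidean product $q$ on $V$ with $q\approx g|_V$. We denote $q$-adjoints by $K^T$.

\begin{lemma}\label{l:skew}
Suppose that $K+K^T\approx0$, and that $K$ preserves a flag of bounded length and acts by real scalars on its quotients. Then $K\approx0$.
\end{lemma}

\begin{proof}
A polynomial $\Phi$ of bounded degree with real roots kills $K$. The skew map $K_0=\frac12(K-K^T)\approx K$ satisfies $\Phi(K_0)\approx0$, and $\Phi(K_0)$ is injective on the image of $K_0$.
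\end{proof}

Assume that the metric is a Ricci soliton, and choose $X$ as in Lemma~\ref{l:beta} for $\fa$. Let $\pi\colon\fg\to\fa$ be the projection and $f=\pi X$. For $y\in\fg$ we write $A_y$ and $N_y$ for $A_{\pi y}$ and $N_{\pi y}$.

\subsection{The soliton vector field along $V$}
We claim that the $\fa$-valued form $P(v,w)=v(w(f))=\pi T_vw$ on $V$ vanishes. The first step is an infinitesimal form of Allendoerfer's rigidity argument \cite{A}.

Let $\sigma_a(v,w)=\frac12(\ip{A_av}w+\ip v{A_aw})$. On $W_k$ this form is $\chi_k(a)g$, so $\sigma_a\approx0$ only if $a=0$. On each coset of $\exp V$ the elements of $V$ are coordinate fields, and
\[
v\ip Xw+w\ip Xv=h(v,w)+2\sigma_f(v,w).
\]
Differentiating twice and eliminating the left-hand side gives
\[
\sigma_{P(x,y)}(u,w)+\sigma_{P(u,w)}(x,y)=\sigma_{P(x,w)}(u,y)+\sigma_{P(u,y)}(x,w).
\]
Fix $x,y$, and take components $P^j$, $\sigma_j$ in a basis of $\fa$. As a form in $(u,w)$ the right-hand side has rank at most $8$, so
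\[
\sigma_{P(x,y)}+\sum_j\sigma_j(x,y)P^j\approx0 .
\]
The $\sigma_j$ are independent. Using four suitable pairs $(x,y)$, we get $P^j\approx\sigma_{b_j}$ for some $b_j\in\fa$. Substituting back gives the exact identity $P(x,y)=-\sum_j\sigma_j(x,y)b_j$. Hence $P^j=\sigma_{c_j}$ for smooth functions $c_j\colon G\to\fa$.

Symmetry of third derivatives gives $\sigma_{u(c_j)}(v,\cdot)=\sigma_{v(c_j)}(u,\cdot)$. This vanishes for $v$ in a subspace of codimension at most four, so $u(c_j)=0$. Thus $P$ is constant on cosets. By the choice of $X$, it is a polynomial $P_t$ in $t\in\fa=G/\exp V$.

Take $v,w\in W_k$, and let $K$ be the second Lie derivative of $X$ along the right-invariant fields of $v$ and $w$. It is a Killing field, and
\[
\pi K=e^{-2\chi_k(t)}P_t(v,w).
\]
For $e,e'\in V^\perp$, the Killing equation reads $e\ip K{e'}+e'\ip Ke=0$, because $[\fg,\fg]\subset V$. The functions $\ip Ke$ are the components of $\pi K$, and on functions of $t$ the fields in $V^\perp$ commute. So $e(e'\ip K{e''})$ is symmetric in $e,e'$ and skew in $e',e''$, hence zero. Therefore $\pi K$ is affine along $\fa_0=\pi(V^\perp)$.

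As $\dim\fa_0\ge3$, at least four of the $\chi_k$ do not vanish on $\fa_0$. For these $k$ we conclude that $P=0$ on $W_k$, that is, $\chi_k(c_j)=0$. Hence $c_j=0$, and the claim is proved.

\subsection{An approximate derivation}
Let $D=(\Id-\pi)\beta|_V$. We show that
\begin{equation}\label{e:approx}
\beta e\in V\quad\text{and}\quad[D,N_e]\approx0\qquad\text{for all }e\in V^\perp\text{ with }\pi e\neq0.
\end{equation}
Since $P=0$, each $T_v$ with $v\in V$ preserves $V$, hence also $V^\perp$. So $v\mapsto T_ve$ has rank at most four. With $\delta=[\,\cdot\,,A_e]$, equation \eqref{e:J} gives
\[
e(D)\approx\delta D-A_{c},\qquad c=\pi\beta e .
\]
If a smooth matrix function has rank at most $s$ everywhere, its $j$-th derivative along $e$ has rank at most $(j+1)s$, being a limit of finite differences. As $\delta$ kills every $A_a$, it follows that $e^j(D)\approx\delta^jD-A_{e^{j-1}(c)}$ for bounded $j\geq1$. These derivatives of $D$ are skew up to bounded rank.

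Fix a point of $G$. For each polynomial $\Phi$ of bounded degree with $\Phi(0)=0$, we thus find $a\in\fa$ such that $\Phi(\delta)D-A_a$ is skew up to bounded rank. We apply Lemma~\ref{l:skew} to such maps three times.

The eigenvalues of $\delta$ are real, and its minimal polynomial has bounded degree. The component $D_\lambda$ of $D$ for an eigenvalue $\lambda\neq0$ has the form $\Phi(\delta)D$. It is strictly triangular with respect to the ordered generalized eigenspaces of $A_e$, which $A_a$ preserves. So $D_\lambda-A_a\approx0$, and its off-diagonal blocks give $D_\lambda\approx0$. Hence $D\approx D_0$, where $D_0$ commutes with the semisimple part of $A_e$.

Next, $\delta^2D_0=-2N_eD_0N_e$ is strictly triangular for the flag
\[
U\subset U\oplus W_1\subset\dots\subset U\oplus W\subset V .
\]
So $\delta^2D_0-A_a\approx0$. Restricting to $W$ gives $a=0$, and then $N_eD_0N_e\approx0$. By Lemma~\ref{l:generic}(a), a change of bounded rank in $D_0$ makes $D_0U\subset U\oplus W$.

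After this change $[D_0,N_e]\approx\delta D$ is strictly triangular for the same flag. So $[D_0,N_e]-A_c\approx0$. The induced map on $(U\oplus W)/U$ shows that $c=0$, and \eqref{e:approx} follows.

\subsection{Metrics with Riemannian $V$}
Choose a null vector $e\in V^\perp$. By \eqref{e:approx}, $\rho(e,e)=-2\ip{\beta e}e=0$. Let $e_1,e_2$ be orthonormal vectors of $V^\perp$ orthogonal to $e$. Then \eqref{e:ric} gives
\[
\rho(e,e)=-\tr(A_e^s)^2-\tfrac12|[e,e_1]|^2-\tfrac12|[e,e_2]|^2 .
\]
This is negative, since $A_e$ has a non-zero real eigenvalue. We have a contradiction.

\subsection{Metrics with Lorentzian or degenerate $V$}
Now $V^\perp$ is positive semidefinite. Let $\{e_i\}$ be an orthonormal basis of a complement to its radical, and put $A_i=A_{e_i}$. The vectors $\pi e_i$ are independent, and there are at least three of them.

Consider \eqref{e:ric} for $v,w\in V$. The first term vanishes, and the second is $-\frac12\sum\ip{A_iv}{A_iw}$. For the third, write the two-form $\ip{[\cdot,\cdot]}v$ as $\sum_j\pi^j\wedge\varphi_j(v)$, where $\pi^j$ are the components of $\pi$, and $\varphi_j(v)$ is the covector $\ip{A_{a_j}\cdot}v$ on $V$ for the corresponding basis $\{a_j\}$ of $\fa$, extended by zero on $\fa$. Up to bounded rank, the third term is
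\[
\tfrac12\sum_{j,k}\ip{\pi^j}{\pi^k}\ip{\varphi_j(v)}{\varphi_k(w)}\approx\tfrac12\sum_i q(A_i^Tv,A_i^Tw).
\]
The soliton equation on $V$ therefore gives
\begin{equation}\label{e:last}
\sum_i[A_i,A_i^T]\approx F+F^T,\qquad F=\mu\Id-2D+A_H .
\end{equation}

By \eqref{e:approx}, $[F,N_{e_i}]\approx0$. Together with Lemma~\ref{l:generic}(a), this shows that $F$ preserves $U$ and $U\oplus W$ up to bounded rank, and that its diagonal blocks satisfy $F_UM(\pi e_i)\approx M(\pi e_i)F_{U'}$. By Lemma~\ref{l:generic}(b) there is a real $d$ with $F_U\approx d\Id$, and then also $F_{U'}\approx d\Id$.

Let $Y$ be the $q$-orthogonal complement of $U\oplus W$. Then $A_iU=0$ and $A_i^TY=0$. Restricting \eqref{e:last} to $U$ and to $Y$ gives
\[
\sum_i|A_i^Tu|_q^2\approx2d\,|u|_q^2\quad\text{on }U,\qquad
\sum_i|A_iy|_q^2\approx-2d\,|y|_q^2\quad\text{on }Y .
\]
Both left-hand sides are positive semidefinite of rank at least $m-1$. The first relation forces $d>0$ and the second forces $d<0$. This contradiction proves Theorem~\ref{t:large}, with $n_0=7m+4$.\qed

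\section{Final remarks}

Consider the dimensions in which every simply connected Lie group carries a left-invariant Lorentzian Ricci soliton. Dimension four is one of them \cite{GRV}. We have shown that five is not, and that there are only finitely many. It is natural to ask whether four is the largest. We have not settled this: the range $6\le n<n_0$ remains open, and the $n_0$ given by our proof is large.

By Corollary~\ref{c:aa}, a single Jordan block with non-real eigenvalue gives a group with no Lorentzian \emph{algebraic} Ricci soliton in every odd dimension $n\geq5$. To exclude all solitons on these groups one would need, in particular, an analogue of Lemma~\ref{l:matrix} for longer blocks.

\end{document}
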